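# A contractible compact quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-trivial countable group whose full group C\*-algebra is contractible. This disproves the conjecture of Baum, Dąbrowski, Hadfield and Hajac that no non-trivial compact quantum group is contractible. We also show that the noncommutative Borsuk–Ulam conjecture fails for the dual of a non-trivial finite group exactly when the group is perfect. The classical counterparts of both statements, for compact groups and finite groups respectively, are theorems.

## 1. Introduction

All \*-homomorphisms are unital and all tensor products are minimal. Let $(H,\Delta)$ be a compact quantum group. Let $\delta:A\to A\otimes H$ be a coaction that is free, meaning that $(A\otimes1)\delta(A)$ spans a dense subspace. The equivariant join is
$$A\circledast H=\{f\in C([0,1],A\otimes H): f(0)\in\mathbb C\otimes H,\ f(1)\in\delta(A)\},$$
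with coaction $\mathrm{id}\otimes\Delta$.

For $H\ne\mathbb C$, Baum, Dąbrowski and Hajac [1] conjectured that there is no equivariant \*-homomorphism $A\to A\circledast H$ (type 1) or $H\to A\circledast H$ (type 2). For $A=H$ the two types coincide.

**Non-contractibility conjecture** ([5, §5], [1, §3]). *If $H\neq\mathbb C$, there is no equivariant \*-homomorphism $H\to H\circledast H$.*

For $H=C(G)$ this is Hoffmann's theorem that a contractible compact group is trivial [10].

### Previous results

The non-contractibility conjecture is known in the following cases:

- $SU_q(2)$ [1];
- finite quantum groups, quantum groups with a non-trivial character of finite order, and $C_r^*(F_n)$ [6];
- quantum groups containing a non-trivial finite-dimensional Hopf C\*-subalgebra, and duals of hyperbolic extensions $\mathbb Z^n\rtimes\mathbb Z$ [3];
- $C_r^*(\Gamma)$, when $\Gamma$ satisfies the Baum–Connes conjecture and has non-trivial rational homology [4].

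Type 1 holds whenever $H$ has a non-trivial character of finite order [6, Theorem 2.2], a result that builds on Passer [11].

Two kinds of counterexample to the general conjectures are known. Chirvasitu and Passer [3] disproved type 2 for $H=C(S^1)$, using algebras $A$ without characters. Type 2 was then restated for algebras with a character [6, Conjecture 3.1]. Recently Chirvasitu and A. Dąbrowski [2] disproved type 1 for torsion-free profinite abelian groups. Both constructions use classical infinite compact groups, and they leave open the case $A=H$ and the case $\dim H<\infty$.

### New results

**Theorem A.** *There is a non-trivial countable group $\Gamma$ such that the identity of $C^*(\Gamma)$ is joined to the trivial representation $C^*(\Gamma)\to\mathbb C1$ by a point-norm continuous path of \*-endomorphisms.*

**Corollary B.** *Let $H$ be $C^*(\Gamma)$ or $C_r^*(\Gamma)$, with $\Delta(g)=g\otimes g$. Put $E_0H=H$ and $E_{n+1}H=E_nH\circledast H$. For every $n$ there is an equivariant \*-homomorphism $H\to E_nH$.*

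Thus the non-contractibility conjecture and [6, Conjecture 3.1] are false. Moreover, every $E_nH$ has local-triviality dimension $0$. This answers negatively [4, Question 3.9], which asks whether that dimension is always $n$.

**Theorem C.** *Let $\Pi$ be a non-trivial finite group. The type 1 conjecture holds for all free coactions of $C^*(\Pi)$ if and only if $\Pi$ is not perfect. In particular, it fails for the 60-dimensional quantum group $C^*(A_5)$.*

### Method

Hajac, Rennie and Zieliński [9] present an algebra as a pullback of two simple pieces, and identify an associated line bundle with an explicit torsion class produced by the Mayer–Vietoris connecting homomorphism.

The join $H\circledast H$ is also a pullback. For $H=C^*(\Gamma)$, the line bundle associated with $g\in\Gamma$ is clutched by the unitary $g$ [1, §3]. We make all these unitaries null-homotopic, compatibly with multiplication. The basic null-homotopy corresponds to a Mayer–Vietoris torsion class of the same kind as in [9], in the C\*-algebra of the Klein bottle group (Lemma 2.1). Sections 3–6 build a group in which such null-homotopies fit together.

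Several ideas are borrowed as follows. Perfect groups and commutators were used in this subject in [4], following an example of Taghavi. The group $P$ below is the familiar grope group. Commuting conjugate copies of a subgroup are a standard device for acyclic groups (Mather; Baumslag–Dyer–Heller). The shift at the end of Section 7 is dual to the one in [2].

## 2. Homotopies of representations

A *representation* of a group $G$ in a unital C\*-algebra $A$ is a homomorphism $G\to U(A)$. A homomorphism $G\to G'$ is regarded as a representation in $C^*(G')$. A *homotopy*, written $\simeq$, is a pointwise norm-continuous path of representations. A representation is *null-homotopic* if it is homotopic to the trivial representation $1$. Theorem A says that $\mathrm{id}_\Gamma$ is null-homotopic. Recall that $C^*(G')\subset C^*(G)$ for subgroups $G'\subset G$.

**Infinite concatenation.** Suppose we have homotopies $\rho_1\simeq\rho_2\simeq\cdots$, and each element of a generating set is stationary during all but finitely many of them. Then $\rho_n(g)$ has an eventual value $\rho_\infty(g)$, and $\rho_1\simeq\rho_\infty$. To see this, run the $n$th homotopy on $[1-\frac1n,1-\frac1{n+1}]$. The path of each group element is then constant near $1$.

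**Lemma 2.1.** *If $b,s$ are unitaries with $sbs^*=b^*$, then $b^2$ is joined to $1$ by a path of unitaries in $C^*(b,s)$.*

*Proof.* Write $b=X+iY$ with $X,Y$ self-adjoint. Then $s$ commutes with $X$ and anticommutes with $Y$. Hence $sY_+=Y_-s$, where $Y_\pm$ are the positive and negative parts of $Y$. The element $V=sY_+$ commutes with $X$ and satisfies
$$V^2=0,\qquad V^*V+VV^*=Y^2,\qquad YV=-VY.$$
So $Z=V+V^*$ commutes with $X$, anticommutes with $Y$, and has square $Y^2$. Therefore
$$X+i(\cos\theta\,Y+\sin\theta\,Z),\qquad 0\le\theta\le\pi,$$
is a path of unitaries from $b$ to $b^*$. Multiply it by $b$. ∎

Here is a K-theoretic interpretation of the lemma. The universal algebra $C^*(b,s)=C(S^1)\rtimes\mathbb Z$ is the pullback of the crossed products of the left and right half-circles over $C(\{\pm i\})\rtimes\mathbb Z\cong M_2(C(S^1))$. The Mayer–Vietoris map on $K_0$ is $(m,n)\mapsto2m-2n$. The connecting homomorphism sends the generator of its cokernel to $[b]$. The lemma realizes the relation $2[b]=0$ without passing to matrices.

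## 3. Towers

### The vertex group

Let
$$P=\langle x_w\ (w\text{ a finite binary word})\mid x_w=[x_{w0},x_{w1}]\rangle .$$
This is an increasing union of finitely generated free groups, and it is countably infinite and perfect. Let $P_w$ be generated by the $x_{ww'}$. Eliminating the generators with $|w|<n$ shows that $P$ is the free product of the $P_w$ with $|w|=n$.

Every element of $A_5$ is a commutator. So for each $\sigma\in A_5$ there is a homomorphism $f:P\to A_5$ with $f(x_\emptyset)=\sigma$.

The *graph product* of groups indexed by the vertices of a simple graph is their free product modulo the relations that adjacent groups commute. By the normal form theorem [8], inclusions of induced subgraphs and of vertex groups induce injections of graph products. Two distinct non-trivial vertex groups commute only if they are adjacent.

### Levels

Let $I$ be the set of finite sequences of positive integers, including the empty one. We call its elements *levels* and write $|\alpha|$ for the length. Order $I$ totally by
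$$\alpha<\alpha\beta\quad(\beta\neq\emptyset),\qquad \alpha k\beta<\alpha l\beta'\quad(k>l).$$
Here $k,l$ are integers and juxtaposition is concatenation. The set $I_\alpha$ of sequences beginning with $\alpha$ is an interval, ordered as
$$\alpha<\cdots<I_{\alpha3}<I_{\alpha2}<I_{\alpha1}.$$
The levels $1,11,111,\dots$ form an increasing cofinal sequence.

**Definition.** A *tower* is a group $K$ generated by subgroups $K_i$, $i\in I$, with the following structure.

1. Each $K_i$ is a graph product of copies of $P$, over a possibly empty graph $Y_i$. We identify a vertex $y\in Y_i$ with its embedding $y:P\to K$.
2. If $i<j$, $y\in Y_i$ and $k\in K_j$, then $\operatorname{Ad}k\circ y\in Y_i$.
3. For $i_1<\dots<i_m$, the subgroup generated by these levels is $K_{i_1}\rtimes(K_{i_2}\rtimes(\cdots\rtimes K_{i_m}))$.

For $J\subset I$, let $K_J$ be generated by the levels in $J$. The notation $K_{>J}$, $K_{<i}$, and so on has the evident meaning.

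The group $K_J$ is presented by its vertex groups, the commutation of adjacent vertices, and the conjugation relations in (2). In particular, killing an initial segment of $J$ is a retraction of $K_J$. It commutes with conjugation by $K_{>J}$.

A *tower embedding* is an injective homomorphism taking vertices to vertices of the same level. It preserves adjacency and non-adjacency. Hence the union of a chain of tower embeddings is a tower.

### The tower of a group

For a group $G$, form the graph whose vertices are the non-trivial homomorphisms $f:P\to G$. Distinct vertices are adjacent when their images commute. Let $R(G)$ be the graph product of copies of $P$ over this graph. Then $G$ acts on $R(G)$ by $f\mapsto\operatorname{Ad}g\circ f$, and evaluation $\mathrm{ev}:R(G)\to G$ is equivariant.

Put $T_\emptyset(G)=1$. For a finite set $J$ with least element $i$, put
$$T_J(G)=R(G)\rtimes T_{J\setminus\{i\}}(G),$$
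where the second factor acts through $\mathrm{ev}$. By equivariance, $\mathrm{ev}$ extends to $T_J(G)$, so the recursion continues.

The union over finite $J$ is a tower $T(G)$ with a homomorphism $\mathrm{ev}:T(G)\to G$. We write $T_J(G)=T(G)_J$ for all $J$. Let $[f]_i$ denote the vertex $f$ at level $i$, and put $[f]_i=1$ if $f$ is trivial. Then
$$\operatorname{Ad}x\circ[f]_i=[\operatorname{Ad}\mathrm{ev}(x)\circ f]_i\qquad(x\in T_{>i}(G)).\tag{1}$$
Also,
$$\text{if $f,f'$ have commuting images, so do $[f]_i,[f']_j$ for all $i,j$.}\tag{2}$$
For $i\ne j$ this follows from (1). For $i=j$ it holds by definition unless $f=f'$, and in that case $f$ is trivial because $P$ is perfect.

By (1), (2) and the presentation of a tower, the following homomorphisms exist.

- A homomorphism $\theta:G\to G'$ induces $\theta_*:T(G)\to T(G')$, $[f]_i\mapsto[\theta f]_i$. If $\theta$ is injective, this is a tower embedding.
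- A strictly increasing map $r:J\to I$ induces $r_*:T_J(G)\to T(G)$, $[f]_i\mapsto[f]_{r(i)}$. It commutes with all maps $\theta_*$, and $\mathrm{ev}\,r_*=\mathrm{ev}$.
- If $K$ is a tower, a homomorphism $\varphi:K\to G$ has a lift $\hat\varphi:K\to T(G)$, given by $y\mapsto[\varphi y]_i$ for $y\in Y_i$. Since $\mathrm{ev}\,\hat\varphi=\varphi$, the lift is a tower embedding when $\varphi$ is injective.

We use the same symbols for the induced maps of full group C\*-algebras.

## 4. Two basic homotopies

**Lemma 4.1.** *Let $\ell<\ell'$ be levels and $\sigma\in A_5$. There is $u\in T_{\{\ell\}}(A_5)$ with $\mathrm{ev}(u)=\sigma$ that is joined to $1$ by unitaries in $C^*(T_{\{\ell,\ell'\}}(A_5))$.*

*Proof.* The elements $\sigma$ with this property form a subgroup, so we may assume that $\sigma$ is a 3-cycle. Choose an involution $\tau\in A_5$ inverting $\sigma$. Choose $f,g:P\to A_5$ sending $x_\emptyset$ to $\sigma$ and $\tau$ respectively. Put
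$$b=[f]_\ell(x_\emptyset)\,\big([\operatorname{Ad}\tau\circ f]_\ell(x_\emptyset)\big)^{-1},\qquad s=[g]_{\ell'}(x_\emptyset).$$
By (1), $sbs^{-1}=b^{-1}$. Also $\mathrm{ev}(b^2)=\sigma^4=\sigma$. By Lemma 2.1 we can take $u=b^2$. ∎

Let $L=(\bigoplus_{\mathbb N}P)\rtimes\mathrm{Sym}(\mathbb N)$. Let $\iota_m:P\to L$ be the inclusion of the $m$th summand, and put $\iota=\iota_1$.

**Lemma 4.2.** *For levels $i<\ell<\ell'$, the representation $[\iota]_i$ of $P$ is null-homotopic in $C^*(T_{\{i,\ell,\ell'\}}(L))$.*

*Proof.* Put $m_\emptyset=1$. Given distinct integers $m_w$ for $|w|=n$, choose pairwise disjoint five-element sets $S_w\subset\mathbb N$ with $m_w\in S_w$. Put $m_{w0}=m_w$, and choose $m_{w1}\in S_w\setminus\{m_w\}$.

Define $\rho_n$ on $P=\ast_{|w|=n}P_w$ to agree with $[\iota_{m_w}]_i$ on $P_w$. Thus $\rho_0=[\iota]_i$.

For $|w|=n$, Lemma 4.1 gives a unitary path $u_w(t)$ in $C^*(T_{\{\ell,\ell'\}}(\mathrm{Alt}(S_w)))$. It starts at $1$ and ends at a group element whose evaluation sends $m_{w0}$ to $m_{w1}$. Keep $\rho_n$ fixed on each free factor $P_{w0}$, and conjugate it by $u_w(t)$ on $P_{w1}$. By (1), this is a homotopy from $\rho_n$ to $\rho_{n+1}$.

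During this homotopy, $P_w$ is represented in $C^*(T(P^{S_w}\rtimes\mathrm{Alt}(S_w)))$. By (2), these algebras commute for distinct $w$ of length $n$. Hence $x_v=[x_{v0},x_{v1}]$ is sent to $1$ throughout when $|v|=n-1$, and therefore also when $|v|<n$. Infinite concatenation gives $\rho_0\simeq1$. ∎

## 5. Contracting a tower inside a larger tower

**Proposition 5.1.** *For every tower $K$ there are a group $W$ and an injective homomorphism $\varphi:K\to W$ such that $\hat\varphi:K\to T(W)$ is null-homotopic.*

To contract the lowest level using Lemma 4.2, we need two unoccupied levels between it and the rest of the tower. The main point, Step 2 below, is to vacate such levels while the lowest level stays fixed.

### 5.1. The group $W$

For each level $\alpha$, let $L_\alpha$ be the graph product of copies of $L$ over $Y_\alpha$. It contains $K_\alpha$ through $\iota$, and $K_{>\alpha}$ acts on it by permuting vertices. So $K_{\ge\alpha}\subset L_\alpha\rtimes K_{>\alpha}$.

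Amalgamate each of these groups with $K$ along $K_{\ge\alpha}$. This gives a group $B\supset K$ and, for each $y\in Y_\alpha$, a homomorphism $\tilde y:L\to B$ such that
$$\tilde y\iota=y,\qquad \tilde y,\tilde y'\text{ commute for adjacent }y,y',\qquad \operatorname{Ad}k\circ\tilde y=\widetilde{\operatorname{Ad}k\circ y}\quad(k\in K_{>\alpha}).\tag{3}$$

By induction on $|\alpha|$, choose real numbers $a_\alpha<b_\alpha<c_\alpha$ with
$$[a_{\alpha k},c_{\alpha k}]\subset(a_\alpha,b_\alpha),\qquad c_{\alpha(k+1)}<a_{\alpha k}.$$
Then $\alpha\mapsto a_\alpha$ is increasing, and $c_\alpha<a_\beta$ whenever $\beta>I_\alpha$.

Let $W=B^{\mathbb R}\rtimes\mathrm{Sym}(\mathbb R)$, where all functions and all permutations are allowed. Let $W(s)$ be the subgroup of elements supported in $(-\infty,s)$. Let $d_s:B\to W(s)$ send $g$ to the function equal to $g$ on $(-\infty,s)$ and to $1$ elsewhere.

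Conjugation by constant functions defines an action of $B$ on $W$, written $g\cdot w$. It fixes $\mathrm{Sym}(\mathbb R)$ pointwise and preserves each $W(s)$. On $W(s)$, the action of $g$ is conjugation by $d_{s'}(g)$ for any $s'\ge s$. There is an induced action on $C^*(T(W))$, which commutes with all maps $r_*$.

Define $\varphi:K\to W$ by
$$\varphi y=d_{a_i}y\qquad(y\in Y_i).$$
The relations of $K$ are respected because $a_i$ increases with $i$. The map is injective, since evaluation at a sufficiently negative real number recovers the inclusion $K\subset B$. Put $\eta=\hat\varphi$.

Call a representation $\rho$ of $K_J$ in $C^*(T(W))$ *equivariant* if
$$\rho(kxk^{-1})=k\cdot\rho(x)\qquad(x\in K_J,\ k\in K_{>J}).$$
Every $r_*\eta|_{K_J}$ is equivariant. We use the following extension rule.

**(E)** *Let $J<J'$ and $J''$ be sets of levels. Let $r:J'\to I$ be strictly increasing with $J''<r(J')$, and let $s\le a_j$ for all $j\in J'$. Then every equivariant representation of $K_J$ in $C^*(T_{J''}(W(s)))$ extends to an equivariant representation of $K_J\rtimes K_{J'}$ that equals $r_*\eta$ on $K_{J'}$.*

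Indeed, let $k\in K_j$ with $j\in J'$. The element $r_*\eta(k)$ has level $r(j)$ and evaluation $d_{a_j}(k)$. By (1), conjugation by it on $T_{J''}(W(s))$ is the action of $k\in B$. This proves (E). The rule applies to homotopies at each time.

### 5.2. The induction

Keep $B$, $W$ and $\eta$ fixed. For the moment, fix an integer $N$ and replace $K$ by the subtower $K^{(N)}$ generated by the levels of length at most $N$. We remove this truncation in §5.3.

**Claim.** *For each $\alpha$ there is an equivariant null-homotopy $h^\alpha$ of $\eta|_{K_{I_\alpha}}$ in $C^*(T_{I_\alpha}(W(b_\alpha)))$.*

For $|\alpha|>N$ the group $K_{I_\alpha}$ is trivial. We argue by downward induction on $|\alpha|$, so assume that all $h^{\alpha k}$ have been constructed. Put
$$J_n=\bigcup_{k\ge n}I_{\alpha k}.$$
Then $I_\alpha=\{\alpha\}\cup J_1$, and $J_n$ is an initial segment of $J_1$.

**Step 1. There is an equivariant null-homotopy $g^n$ of $\eta|_{K_{J_n}}$ in $C^*(T_{J_n}(W(b_{\alpha n})))$.**

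For $k\ge n$, let $\pi_k$ be the representation of $K_{J_n}$ that is trivial on $K_{J_k}$ and equals $\eta$ on $K_{J_n\setminus J_k}$.

Using (E), extend $h^{\alpha k}$ by $\eta$ on $K_{J_n\setminus J_k}$. Then compose with the retraction killing $K_{J_{k+1}}$. This gives an equivariant homotopy between $\pi_{k+1}$ and $\pi_k$ that moves only vertices with levels in $I_{\alpha k}$. Since $\pi_n=1$ and $\pi_\infty=\eta$, infinite concatenation gives $g^n$.

**Step 2. Moving the levels of $J_1$ into $I_{\alpha1}$.**

Define $r_n:I_\alpha\to I_\alpha$ to be the identity outside $J_n$, and put
$$r_n(\alpha k\beta)=\alpha nk\beta\qquad(k\ge n).$$
This map is strictly increasing. Let $\rho_n=(r_n)_*\eta$ on $K_{I_\alpha}$. We construct an equivariant homotopy $\rho_{n+1}\simeq\rho_n$ that is stationary on $K_\alpha$ and on $K_{J_1\setminus J_n}$. On these two subgroups both representations equal $\eta$.

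Put $M=W(b_{\alpha n})$, and let $\lambda,\mu$ be the restrictions of $\rho_{n+1},\rho_n$ to $K_{J_n}$. They have two properties.

- They take values in the group $T_{J_n\setminus J_{n+2}}(M)$, and $\mathrm{ev}\,\lambda=\mathrm{ev}\,\mu=\varphi$.
- They are equivariantly null-homotopic in $C^*(T_{J_n}(M))$, through $(r_{n+1})_*g^n$ and $(r_n)_*g^n$ respectively.

Identify the set $(-\infty,c_{\alpha n})$ with five disjoint copies of $(-\infty,b_{\alpha n})$, the first copy being that half-line itself. This gives $B$-equivariant embeddings
$$\theta_1,\dots,\theta_5:M\to W(c_{\alpha n})$$
with commuting images, where $\theta_1$ is the inclusion. It also gives a subgroup $A_5\subset W(c_{\alpha n})$ permuting the copies. This subgroup is fixed by $B$, and $\operatorname{Ad}\sigma\circ\theta_m=\theta_{\sigma(m)}$.

Let $j\in\{1,2\}$. Let $\nu_1,\dots,\nu_5$ be equivariant representations of $K_{J_n}$ in $C^*(T_{J_n}(M))$, with $\nu_j\in\{\lambda,\mu\}$. Define
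$$\Phi_j(\nu_1,\dots,\nu_5)=\begin{cases}(\theta_j)_*\eta&\text{on }K_\alpha,\\[2pt] \prod_{m=1}^5(\theta_m)_*\nu_m&\text{on }K_{J_n},\\[2pt] \eta&\text{on }K_{J_1\setminus J_n}.\end{cases}$$

This is an equivariant representation of $K_{I_\alpha}$. Indeed, on $K_\alpha\rtimes K_{J_n}$ it is a product of five equivariant representations, which commute by (2). The $j$th factor is $(\theta_j)_*\rho_{n+1}$ or $(\theta_j)_*\rho_n$, and the others factor through the retraction onto $K_{J_n}$. The extension to the remaining levels exists by (E), with $s=c_{\alpha n}$.

Choose $f:P\to A_5$ such that $f(x_\emptyset)$ sends $2$ to $1$, and put
$$v=[f]_{\alpha(n+2)}(x_\emptyset).$$
This element is fixed by $B$. We claim that
$$\operatorname{Ad}v\circ\Phi_2(\nu_1,\dots,\nu_5)=\Phi_1(\nu_1,\dots,\nu_5)\quad\text{if all }\nu_m\in\{\lambda,\mu\}.\tag{4}$$

On $K_\alpha$ this follows from (1), because $\alpha<\alpha(n+2)$.

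For $q$ in $K_{J_n}$ or $K_{J_1\setminus J_n}$, the common value $\Phi_1(q)=\Phi_2(q)$ lies in the group $T_{>\alpha(n+2)}(W)$. In the first case its evaluation is $\prod_m\theta_m\varphi(q)$. In the second case its evaluation is a function that is constant on $(-\infty,c_{\alpha n})$. In both cases the evaluation centralizes $A_5$. By (1), $\Phi_2(q)$ commutes with $v$. This proves (4).

The equivariant homotopies $\lambda\simeq1\simeq\mu$ now give
$$\begin{aligned}\rho_{n+1}=\Phi_1(\lambda,1,1,1,1)&\simeq\Phi_1(\lambda,\mu,\mu,\mu,\mu)\\&=\operatorname{Ad}v\circ\Phi_2(\lambda,\mu,\mu,\mu,\mu)\\&\simeq\operatorname{Ad}v\circ\Phi_2(\mu,\mu,\mu,\mu,\mu)\\&=\Phi_1(\mu,\mu,\mu,\mu,\mu)\\&\simeq\Phi_1(\mu,1,1,1,1)=\rho_n.\end{aligned}$$
In each use of $\Phi_j$ the $j$th argument stays fixed, so all three homotopies are defined. They are equivariant, they are stationary on $K_\alpha$ and $K_{J_1\setminus J_n}$, and they lie in $C^*(T_{I_\alpha}(W(b_\alpha)))$.

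Since $\bigcap_nJ_n=\emptyset$, infinite concatenation gives $\eta\simeq\rho_1$.

**Step 3. Contracting $K_\alpha$.**

Let $\kappa_t$ be the null-homotopy of Lemma 4.2 for the levels $\alpha<\alpha3<\alpha2$. Represent the vertex $y\in Y_\alpha$ by
$$(d_{a_\alpha}\tilde y)_*\kappa_t.$$
By (2) and (3), this defines an equivariant null-homotopy of $\eta|_{K_\alpha}$ in $C^*(T_{\{\alpha,\alpha3,\alpha2\}}(W(a_\alpha)))$.

The set $r_1(J_1)\subset I_{\alpha1}$ lies above these three levels. So (E) extends the homotopy by $\rho_1$ on $K_{J_1}$. The extended homotopy starts at $\rho_1$ and ends at $\rho_1\circ p$, where $p:K_{I_\alpha}\to K_{J_1}$ is the retraction.

**Step 4. Contracting the rest.**

The path $(r_1)_*g^1\circ p$ is an equivariant null-homotopy of $\rho_1\circ p$. Concatenating Steps 2, 3 and 4 gives $h^\alpha$ and proves the Claim.

### 5.3. Removing the truncation

Make the auxiliary choices above independently of $N$. These are the five-fold decompositions, the maps $f$, the homotopies $\kappa$, and the time parametrizations.

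The path under $h^\alpha$ of a vertex of level $\alpha$ is then given by a formula not involving $N$. The path of a vertex of level $\beta\in I_{\alpha k}$ is obtained from its own path under $h^{\alpha k}$, again by a formula not involving $N$. By induction on $|\beta|-|\alpha|$, the path of a vertex of level $\beta$ is the same for all $N\ge|\beta|$.

So the null-homotopies $h^\emptyset$ of the groups $K^{(N)}$ are compatible. They define a null-homotopy of $\eta$ on $K=\bigcup_NK^{(N)}$. This proves Proposition 5.1. ∎

## 6. Proof of Theorem A

We build a tower homogeneous enough to absorb the extension in Proposition 5.1.

**Lemma 6.1.** *Every infinite group $\Lambda$ is contained in a group $G(\Lambda)$ with the following properties.*

1. *Every group of cardinality $|\Lambda|$ containing $\Lambda$ embeds in $G(\Lambda)$ by a map that is the identity on $\Lambda$.*
2. *Every isomorphism $\theta$ between subgroups of $\Lambda$ is the restriction of some $\operatorname{Ad}(\sigma_1\sigma_2)$. Here each $\sigma_k$ belongs to a copy of $A_5$ in $G(\Lambda)$ that centralizes the subgroup $F$ of fixed points of $\theta$.*

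*Proof.* For each $\theta$, form the HNN extension with stable letter $c$ implementing $\theta$. It contains $F\times\langle c\rangle$. Amalgamate it along this subgroup with $F\times(A_5*A_5)$, identifying $c$ with the product $\sigma_1\sigma_2$ of non-trivial elements of the two factors. This product has infinite order.

Let $G(\Lambda)$ be the free product, amalgamated over $\Lambda$, of all these groups and of a set of representatives of the extensions in (1). ∎

Let $\Gamma_1=P$, regarded as a tower with one vertex. Put
$$G_n=G(\Gamma_n),\qquad\Gamma_{n+1}=T(G_n).$$
Embed $\Gamma_n$ in $\Gamma_{n+1}$ by the lift of $\Gamma_n\subset G_n$. Thus a vertex $y$ of level $i$ is identified with $[y]_i$. The union $\Gamma_\infty$ is a tower.

**Lemma 6.2.** *Let $e,e':D\to\Gamma_m$ be tower embeddings and let $\ell$ be a level. There is $v\in\Gamma_\infty$ with $e'=\operatorname{Ad}v\circ e$ on $D_{<\ell}$. Moreover, $v$ is joined to $1$ by unitaries in $C^*(\Gamma_\infty)$ that commute with $ey(P)$ for every vertex $y$ of $D_{<\ell}$ satisfying $ey=e'y$.*

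*Proof.* Apply Lemma 6.1(2) to $\theta=e'e^{-1}$. By Lemma 4.1, lift $\sigma_1,\sigma_2$ to elements $u_1,u_2$ of level $\ell$ in the towers of their respective copies of $A_5$, together with paths to $1$. Put $v=u_1u_2\in T(G_m)$.

For a vertex $y$ of level $i<\ell$, formula (1) gives $\operatorname{Ad}v\circ[ey]_i=[e'y]_i$. If $ey=e'y$, then $ey(P)$ commutes in $G_m$ with both copies of $A_5$. By (2), $[ey]_i$ then commutes with both paths. ∎

Apply Proposition 5.1 to $\Gamma_\infty$. We obtain $\varphi:\Gamma_\infty\to W$ and a null-homotopy $h_t$ of $\eta=\hat\varphi$.

Each path $t\mapsto h_t(g)$ has separable range, so it lies in the C\*-algebra of a countable subgroup of $T(W)$. Since $P$ is countable, it lies in $C^*(T(W'))$ for some countable $W'\subset W$. We can therefore choose increasing subgroups $W_n\subset W$ with
$$\varphi(\Gamma_n)\subset W_n,\qquad|W_n|=|\Gamma_n|,\qquad h_t(\Gamma_n)\subset C^*(T(W_n))\ \text{ for all }t.$$

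By Lemma 6.1(1), there is an embedding $W_n\to G_n$ extending $\varphi^{-1}$ on $\varphi(\Gamma_n)$. It induces a tower embedding
$$e_n:T(W_n)\to\Gamma_{n+1},\qquad e_n\eta=\mathrm{id}\ \text{ on }\Gamma_n.$$

Let $\ell_n$ be an increasing cofinal sequence of levels. Put
$$D_n=T_{<\ell_n}(W_n),\qquad\Lambda_n=(\Gamma_n)_{<\ell_n},\qquad D=\bigcup_nD_n=\bigcup_nT(W_n).$$
Then $\bigcup_n\Lambda_n=\Gamma_\infty$ and $\eta(\Lambda_n)\subset D_n$. The homotopy $h_t$ takes values in $C^*(D)$.

Apply Lemma 6.2 to $e_{n+1}|_{T(W_n)}$ and $e_n$, which agree on $\eta(\Gamma_n)$. We obtain $v_n\in\Gamma_\infty$ with
$$e_n=\operatorname{Ad}v_n\circ e_{n+1}\quad\text{on }D_n,$$
and a unitary path $v_n(t)$ from $1$ to $v_n$ that commutes with $\Lambda_n$. Consequently the formulas
$$j_n|_{D_m}=\operatorname{Ad}(v_n\cdots v_{m-1})\circ e_m\qquad(m\ge n)$$
are compatible. They define homomorphisms $j_n:D\to\Gamma_\infty$ with $j_n=\operatorname{Ad}v_n\circ j_{n+1}$.

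The endomorphism $\psi_n=j_n\eta$ is the identity on $\Lambda_n$. The path $\operatorname{Ad}v_n(t)\circ\psi_{n+1}$ joins $\psi_{n+1}$ to $\psi_n$ and is stationary on $\Lambda_n$. Infinite concatenation gives $\psi_1\simeq\mathrm{id}$.

On the other hand, $j_1h_t$ is a null-homotopy of $\psi_1$. Hence there is a homotopy $\pi_t$ in $C^*(\Gamma_\infty)$ with $\pi_0=1$ and $\pi_1=\mathrm{id}$.

Finally, choose countable subgroups $P=C_0\subset C_1\subset\cdots$ of $\Gamma_\infty$ with $\pi_t(C_k)\subset C^*(C_{k+1})$ for all $t$. Their union $\Gamma$ is countable and non-trivial, and $\pi_t(\Gamma)\subset C^*(\Gamma)$. Each $\pi_t$ extends to a \*-endomorphism of $C^*(\Gamma)$. The path is point-norm continuous because $\mathbb C\Gamma$ is dense. This proves Theorem A. ∎

**Proof of Corollary B.** Regard $\pi_t$ as a representation in $H$, and define
$$\Psi(g)(t)=\pi_t(g)\otimes g.$$
This extends to a \*-homomorphism $H\to C([0,1],H\otimes H)$. In the full case this follows from universality, and in the reduced case from Fell's absorption principle.

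We have $\Psi(g)(0)=1\otimes g$, $\Psi(g)(1)=\Delta(g)$ and $(\mathrm{id}\otimes\Delta)\Psi(g)=\Psi(g)\otimes g$. So $\Psi$ is an equivariant map $H\to H\circledast H$.

An equivariant map $F:H\to E_nH$ induces an equivariant map $H\circledast H\to E_{n+1}H$, by applying $F\otimes\mathrm{id}$ pointwise. Composing with $\Psi$ completes the induction. ∎

The group $\Gamma$ contains $P$, so it is not amenable. We do not know whether a coamenable example exists.

## 7. Proof of Theorem C

If $\Pi$ is not perfect, then $C^*(\Pi)$ has a non-trivial character of finite order. The type 1 conjecture then holds by [6, Theorem 2.2].

Assume that $\Pi$ is perfect. Let $S$ be the set of its elements of odd order that are conjugate to their inverses.

**Lemma 7.1.** *The set $S$ generates $\Pi$.*

*Proof.* Otherwise $S$ lies in a maximal normal subgroup $M$, and $\Pi/M$ is non-abelian simple. By the Feit–Thompson theorem [7], $\Pi/M$ contains an involution.

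The Baer–Suzuki theorem says that an element of a finite group which generates a 2-group with each of its conjugates lies in a normal 2-subgroup. So two involutions of $\Pi/M$ generate a dihedral group that is not a 2-group. Hence $\Pi/M$ contains a dihedral group of order $2p$ for some odd prime $p$.

Let $\Pi_1$ be its preimage, and let $\Pi_0$ be the preimage of its rotation subgroup. Let $R$ be a Sylow $p$-subgroup of $\Pi_0$. It maps onto $\Pi_0/M$. By the Frattini argument, some 2-element $s\in\Pi_1\setminus\Pi_0$ normalizes $R$. Its image is a reflection, so $s^2\in M$.

The 2-group $\langle s^2\rangle$ acts by conjugation on each coset of $R\cap M$ in $R$. These cosets have odd size, so it fixes some $y\in R\setminus M$. Then $b=ysy^{-1}s^{-1}\in R$ has odd order and is inverted by $s$. Thus $b\in S$. But $bM=y^2M\neq M$, a contradiction. ∎

For each $b\in S$, choose a word $b_1\cdots b_k$ in $S$ whose product inverts $b$. For $n\ge0$, define $\Lambda_n$ by generators $y_{b,m}$, for $b\in S$ and $0\le m\le n$, and relations
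$$z_{b,m}\,y_{b,m}\,z_{b,m}^{-1}=y_{b,m}^{-1}\quad(m<n),\qquad\text{where }z_{b,m}=y_{b_1,m+1}^{4^n}\cdots y_{b_k,m+1}^{4^n}.$$

Send $y_{b,m}$ to the unique $4^n$th root of $b$ in $\langle b\rangle$. This defines a homomorphism $\chi_n:\Lambda_n\to\Pi$, which is surjective by Lemma 7.1. The assignment $y_{b,m}\mapsto y_{b,m}^4$ sends $z_{b,m}$ to the element of $\Lambda_{n+1}$ with the same name. It therefore defines $\psi_n:\Lambda_n\to\Lambda_{n+1}$, and $\chi_{n+1}\psi_n=\chi_n$.

**Lemma 7.2.** *Each $\psi_n$ is null-homotopic.*

*Proof.* For $m\le n$, write $y=y_{b,m}$ and $z=z_{b,m}$ in $\Lambda_{n+1}$. By Lemma 2.1 there is a unitary path $w(t)$ from $y^2$ to $1$ in $C^*(y,z)$. The element $z^2$ is central in this algebra. Hence
$$w(t)\,z\,w(t)^*z^*$$
is a path from $y^4$ to $1$ consisting of unitaries inverted by $z$.

For $m=0,1,\dots,n$ in turn, move the images of all the $y_{b,m}$ to $1$ along these paths. At stage $m$, the relations with smaller index hold because the conjugated generator is already sent to $1$. The relations with index $m$ hold by the choice of path, since the image of $z_{b,m}$ has not moved. The relations with larger index are unaffected. ∎

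Let $\Lambda=\ast_{n\ge0}\Lambda_n$. The maps above give a surjection $\chi:\Lambda\to\Pi$ and an endomorphism $\psi$ of $\Lambda$ with $\chi\psi=\chi$. By Lemma 7.2 there is a homotopy $\pi_t$ with $\pi_0=1$ and $\pi_1=\psi$.

Put $A=C^*(\Lambda)$, $H=C^*(\Pi)$ and $\delta(g)=g\otimes\chi(g)$. This is a coaction. It is injective because $H$ has a counit, and free because $\chi$ is surjective. The formula
$$g\longmapsto\big(t\mapsto\pi_t(g)\otimes\chi(g)\big)$$
defines an equivariant \*-homomorphism $A\to C([0,1],A\otimes H)$. Its endpoint values are $1\otimes\chi(g)$ and $\delta(\psi(g))$, so it takes values in $A\circledast H$. This proves Theorem C. ∎
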